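\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\prob}{\mathrm{prob}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Combinatorial Slepian--Wolf Coding in Polynomial Time\\ with Almost Square-Root Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two senders hold $n$-bit strings at Hamming distance at most $\alpha n$. Each sends one message to a receiver, who must recover both strings. Chumbalov and Romashchenko gave a polynomial time protocol with private coins whose messages exceed the counting bounds by $o(n)$ bits; in their construction this redundancy is at least of order $n/\sqrt{\log n}$. We reduce it to
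$\sqrt{n\log(1/\varepsilon)}\cdot 2^{O(\log n/\log\log n)}$
for every error probability $\varepsilon\le1/2$, every $\alpha$, and the whole rate region. For the redundancy $n^{1/2+o(1)}$ we know of no earlier polynomial time construction even with independent noise, where the record is $n^{1/2+\eta}$ for each fixed $\eta>0$.

For deterministic schemes with one linear encoder, we show that every upper bound on the size of codes gives a lower bound on the total length of the messages. Over large alphabets the linearity assumption cannot be dropped, and there we determine the deterministic rate region.
\end{abstract}

\section{Introduction}

The theorem of Slepian and Wolf \cite{sw} says that two correlated memoryless sources can be compressed separately at the same total rate as jointly. Its combinatorial version replaces the probability distribution by a promise. Alice has $X\in\{0,1\}^n$, Bob has $Y\in\{0,1\}^n$, and $\dist(X,Y)\le\alpha n$. The rules are as follows:
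\begin{itemize}
\item each sender sees only her or his own string, and sends one message to Charlie;
\item there is no other communication and no common randomness;
\item Charlie must recover both strings, for every pair that satisfies the promise.
\end{itemize}
Chumbalov \cite{chumbalov} found the optimal rates for randomized protocols. Chumbalov and Romashchenko \cite{cr} reached these rates in polynomial time. They pointed out that their protocol converges to the optimum slowly, and attributed this to its use of concatenated codes.

Our main result replaces the redundancy $n/(\log n)^{O(1)}$ of their protocol by $n^{1/2+o(1)}$. We also take up two questions that they raised about deterministic schemes.

\section{Formal setting and results}

Throughout, $0\le\alpha\le1/2$, and $h$ is the binary entropy function. We assume that $t=\alpha n$ is an integer, since rounding it down does not change the problem.

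\subsection{Deterministic communication schemes}

A deterministic scheme is a pair of maps $Code_A$, $Code_B$ from $\{0,1\}^n$ to strings of lengths $m_A$, $m_B$ such that $(X,Y)\mapsto(Code_A(X),Code_B(Y))$ is injective on the pairs with $\dist(X,Y)\le t$. It is \emph{semi-linear} if at least one of the two maps is linear. The same definitions apply to a $q$-ary alphabet, where linearity refers to $\F_q$.

\subsection{Probabilistic communication schemes}

In a randomized protocol each party has private fair coins. A pair $(m_A,m_B)$ is \emph{achievable with error $\varepsilon$} if, with messages of these lengths, Charlie errs with probability less than $\varepsilon$ on each pair with $\dist(X,Y)\le t$. Our polynomial time algorithms are uniform. Their running time includes the construction of all the codes that they use.

\subsection{The main results}

We start with deterministic schemes. For $\alpha<1/4$, it is proved in \cite{cr} that semi-linear schemes satisfy
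\begin{equation}\label{eq-eb}
m_A+m_B\ge\Big(1+h\Big(\tfrac{1-\sqrt{1-4\alpha}}2\Big)\Big)n-o(n).
\end{equation}
That proof adapts the Elias--Bassalygo argument, and the authors remark that they cannot substitute another bound from coding theory. In fact any bound can be used. Let $A_q(n,d)$ be the largest size of a $q$-ary code of length $n$ and distance at least $d$.

\begin{theorem}\label{thm-semi}
Every semi-linear scheme over $\F_q$ satisfies $m_A+m_B\ge 2n\log q-\log A_q(n,2t+1)$.
\end{theorem}

For $q=2$, the Elias--Bassalygo bound turns this into \eqref{eq-eb}. The bound of \cite{mrrw} and its recent improvements (see \cite{barg}) give stronger inequalities. The corner case $Code_B(Y)=Y$ goes back to \cite{orlitsky}, and schemes with two linear encoders were classified in \cite{ma}.

It is asked in \cite{cr} whether the lower bound holds for non-linear encoders. For $n>2t$, Theorem~\ref{thm-semi} and the Singleton bound give $m_A+m_B\ge(n+2t)\log q$. Over large alphabets non-linear schemes do better.

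\begin{theorem}\label{thm-large}
Fix $n>2t\ge2$ and let $q\to\infty$. Deterministic schemes with $m_A=(R_A+o(1))\log q$ and $m_B=(R_B+o(1))\log q$ exist if and only if
$$R_A\ge2t,\qquad R_B\ge2t,\qquad R_A+R_B\ge n+t.$$
\end{theorem}

The construction uses the Gram matrix checks of polytope codes \cite{ktt,fkw}. It does not settle the binary case.

We turn to randomized protocols for binary strings. By \cite{chumbalov}, the inequalities
\begin{equation}\label{eq-region}
m_A+m_B\ge(1+h(\alpha))n+\delta,\qquad m_A\ge h(\alpha)n+\delta,\qquad m_B\ge h(\alpha)n+\delta
\end{equation}
are necessary with $\delta=-o(n)$. The main theorem of \cite{cr} shows that they are sufficient in polynomial time with some $\delta=o(n)$ and error $2^{-\Omega(n^{d})}$, for some $d>0$. We prove the following.

\begin{theorem}[main theorem]\label{thm-main}
There is an absolute constant $c$ with the following property. Let $n\ge4$ and $s\ge1$ be integers, let $0\le\alpha\le1/2$, and put
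$$\delta=\sqrt{ns}\cdot2^{\,c\log n/\log\log n}.$$
Then every pair $(m_A,m_B)$ satisfying \eqref{eq-region} is achievable with error $2^{-s}$ by a protocol with private coins. All three parties run in polynomial time.
\end{theorem}

Thus an inverse polynomial error costs $n^{1/2+o(1)}$ extra bits. For \emph{every} $d<1$, the error $2^{-n^d}$ costs $n^{(1+d)/2+o(1)}$ extra bits.

The closest earlier results concern independent noise and use polar codes \cite{arikan} with large kernels, an approach first carried out for erasures in \cite{fhmv}. For each small fixed $\eta>0$, Guruswami, Riazanov and Ye \cite{gry} obtain redundancy $n^{1/2+18\eta}$ and error $\exp(-n^\eta)$, with construction time $n^{O_\eta(1)}$. Wang and Duursma \cite{wd} obtain redundancy $n^{1-\rho}$ and error $\exp(-n^{\pi})$ whenever $\pi+2\rho<1$, without a polynomial time construction. Both decoders run in time $O(n\log n)$, which we do not match. A uniformly random permutation carries such results over to worst-case noise, but it is too long to be sent. Bauwens and Zimand \cite{bz} achieve polylogarithmic overhead in a far more general setting, but without efficient decoding.

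Our proof borrows source polarization from \cite{arikan-source}, the use of a potential function from \cite{fhmv,gry}, and the pruning of the polarization tree from \cite{wd-pruned}. Scrambling the errors with a short seed is due to Smith \cite{smith} (see also \cite{gs}), and sharing the rate through a random subset is taken from \cite{cr}. There are two new ingredients. The first is a polarization estimate that loses only an absolute constant per level, for kernels of size $\log n$ that need not be searched for (Lemma~\ref{lem-step}). The second is a scrambler with a seed of about $\sqrt n$ bits that fools the resulting decoder (Lemma~\ref{lem-prg}).

\emph{Remark 1:} Theorem~\ref{thm-main} does not reach the information-theoretic optimum. With unlimited computation, random hashing and Newman's reduction of randomness \cite{newman} give $\delta=O(s+\log n)$. We do not know whether this is possible in polynomial time.

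Section~\ref{sec-det} proves Theorems~\ref{thm-semi} and~\ref{thm-large}. Section~\ref{sec-rand}, which is independent of it, proves Theorem~\ref{thm-main}.

\subsection{Notation}
\begin{itemize}
\item Logarithms are binary, and the constants in $O(\cdot)$ are absolute except in Theorem~\ref{thm-large}.
\item $\Gamma$ stands for a factor $2^{O(\log n/\log\log n)}$, not necessarily the same at each occurrence. It absorbs any fixed power of $\log n$.
\item The weight of a vector is its number of nonzero entries. $X_I$ is the restriction of $X$ to the positions in $I$, and $W_{\le r}$ denotes the first $r$ bits of $W$.
\item We use the standard inequalities $|h(p)-h(p')|\le h(|p-p'|)$ for $|p-p'|\le1/2$, $\ h(p)\ge2\min(p,1-p)$, and $1-h(p)\ge(1-2p)^2/2$.
\end{itemize}

\section{Bounds for deterministic protocols}\label{sec-det}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-semi}]
Let $Code_A$ be linear with kernel $C$, and let $B$ be a largest fiber of $Code_B$. Then $|C|\,|B|\ge q^{2n}2^{-m_A-m_B}$. Suppose that two different pairs $(c,y),(c',y')\in C\times B$ satisfy $\dist(y-c,y'-c')\le2t$. Choose $w$ within distance $t$ of both $y-c$ and $y'-c'$. Then $(w+c,y)$ and $(w+c',y')$ are different valid inputs with the same messages, which is impossible. So the words $y-c$ form a code of size $|C|\,|B|$ and distance at least $2t+1$.
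\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-large}]
There are at least $q^n(q-1)^t$ valid pairs, so $R_A+R_B\ge n+t$. Any two strings that differ only in the first $2t$ positions are within distance $t$ of a common string. Hence each sender must distinguish them, and $R_A,R_B\ge2t$.

For the converse it suffices to achieve $(R_A,R_B)=(n-a,n-b)$ for integers $0\le a,b\le n-2t$ with $a+b\le n-t$. Indeed, these constraints define a polygon with integer vertices, and convex combinations are obtained by cutting every symbol into parts.

Let $C_A,C_B\subset\mathbb Q^n$ be spanned by the vectors $(1^j,2^j,\dots,n^j)$ with $0\le j<a$ and with $a\le j<a+b$, respectively. Counting roots of polynomials shows that $C_A\cap C_B=0$, that nonzero vectors of $C_A$ and of $C_B$ have weight greater than $2t$, and that nonzero vectors of $C=C_A+C_B$ have weight greater than $t$. Fix integer matrices $M_A$, $M_B$ with $n-a$ and $n-b$ rows whose kernels are $C_A$ and $C_B$.

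Write each symbol as $r=\lceil\sqrt{\log q}\,\rceil$ digits in base $2^r$, so that the inputs become integer $n\times r$ matrices. Alice sends $M_AX$ and $XX^\top$, which takes $(n-a)r^2+O(r)$ bits. Bob sends $M_BY$ and $YY^\top$.

Suppose that valid inputs $(X,Y)$ and $(X',Y')$ give the same messages. Put
$$P=X-X',\quad Q=Y-Y',\quad E=X-Y,\quad E'=X'-Y',\quad F=P-Q=E-E'.$$
The columns of $P$ lie in $C_A$ and those of $Q$ lie in $C_B$. Each of $E,E'$ has at most $t$ nonzero rows. If $Pw=0$, then $Fw=-Qw$ is a vector of $C_B$ of weight at most $2t$, so $Fw=0$.

The equality $XX^\top=X'X'^\top$ means that $P(X+X')^\top+(X+X')P^\top=0$. For $g\perp C_A$ we have $P^\top g=0$, hence $P(X+X')^\top g=0$, hence $F(X+X')^\top g=0$. So the columns of $(X+X')F^\top$ lie in $C_A$. By symmetry the columns of $(Y+Y')F^\top$ lie in $C_B$. Therefore the columns of $(E+E')F^\top$ lie in $C$, and so do those of $(E-E')F^\top=FF^\top$.

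It follows that $EF^\top$ and $E'F^\top$ have columns in $C$. These columns have weight at most $t$, so they vanish. Thus $FF^\top=0$, and $F=0$. Now $P=Q$ has columns in $C_A\cap C_B=0$, so the two inputs coincide.
\end{IEEEproof}

\section{Randomized polynomial time protocol}\label{sec-rand}

We may assume that $n$ is large and that $s\le n$. Otherwise $\delta\ge n$ for a suitable $c$, and the senders transmit their inputs.

\subsection{Some technical tools}

The fields $\F_{2^k}$ used below can be constructed deterministically in time polynomial in $k$ \cite{shoup}.

\begin{proposition}[BCH syndromes, \cite{ms}]\label{prop-bch}
For all $m$ and $\tau$ there is a linear map from $\F_2^m$ to strings of $\tau\lceil\log(m+1)\rceil$ bits such that every vector of weight at most $\tau$ can be recovered from its image. Both directions take time polynomial in $m$ and $\tau$.
\end{proposition}

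A \emph{$(T,b,w)$-test} reads $T$ blocks of $b$ bits once, in order, and keeps $w$ bits of memory between blocks. Its transitions are arbitrary. It accepts with a probability determined by its final memory.

\begin{proposition}[Nisan, \cite{nisan}]\label{prop-nisan}
For all $T,b,w,\kappa$ there is a generator of $T$ blocks of $b$ bits, with seed length $O((b+w+\kappa+\log T)\log(2T))$, that changes the acceptance probability of every $(T,b,w)$-test by at most $2^{-\kappa}$. It runs in time polynomial in $T,b,w,\kappa$.
\end{proposition}

This is usually stated for tests that accept or reject deterministically. Our tests are mixtures of such tests.

\begin{proposition}[types, \cite{ck}]\label{prop-types}
Let $P$ be a distribution on $a$ letters, and let $Q$ be the empirical distribution of some string of length $N$. A string drawn from $P^N$ has empirical distribution $Q$ with probability at least $(N+1)^{-a}2^{-ND(Q\|P)}$. Conditioned on this event, it is uniform among such strings.
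\end{proposition}

We also use Hoeffding's inequality \cite{hoeffding}. An average of $m$ independent $[0,1]$-valued variables, or of $m$ such values sampled without replacement, exceeds its mean by $\eta$ with probability at most $e^{-2m\eta^2}$.

\subsection{Linear sketches and auxiliary models}

\subsubsection{Parameters of the construction}
\begin{itemize}
\item $K=\lceil\log n\rceil$ is the kernel size, so a search over $\F_2^K$ takes polynomial time.
\item $N=K^d$ is the least power of $K$ that is at least $n$. Thus $N<Kn$ and $d=O(\log n/\log\log n)$.
\item $u=s+\lceil10\log N\rceil$ controls the failure probabilities. Note that $u\le2N$ and $\sqrt{Nu}\le\Gamma\sqrt{ns}$.
\item $\tau=40u$ is the number of errors that our BCH syndromes correct.
\end{itemize}

\subsubsection{Sketches}
A \emph{labelled string} is a pair $(\ell,v)\in\{0,1,2\}^n\times\F_2^n$ such that $v$ vanishes wherever the label is $0$. Its \emph{profile} records, for each $j$, the number $n_j$ of positions with label $j$ and the number $t_j$ of ones of $v$ among them. Put $\mathcal H=\sum_jn_jh(t_j/n_j)$, omitting empty classes. Most of the work goes into the following statement.

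\begin{proposition}\label{prop-sketch}
Given $n$, $s$ and a profile, a randomized polynomial time algorithm outputs a description $\xi$ of a polynomial time computable linear map $L_\xi$ on $\F_2^n$, with two properties.
\begin{itemize}
\item[(a)] The total length of $\xi$ and $L_\xi v$ is always at most $\mathcal H+\Gamma\sqrt{ns}$.
\item[(b)] For each fixed $(\ell,v)$ with this profile, a deterministic polynomial time decoder that is given the profile, $\xi$, $\ell$ and $L_\xi v$ outputs $v$ with probability at least $1-2^{1-u}$.
\end{itemize}
\end{proposition}

Pad the string to length $N$ with positions of label $0$, and update $n_0$. This does not change $\mathcal H$. Let $Q$ be the empirical distribution of the pairs (label, bit). Define a smoothed version $P$ by
$$P(\text{label }j)=n_j/N,\qquad P(\text{bit }1\mid\text{label }j)=(t_j+1)/(n_j+2).$$
Smoothing changes the conditional probability by at most $1/(n_j+2)$. So the conditional entropy $H_\emptyset$ of the bit given the label, under $P$, satisfies the first of the bounds
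\begin{equation}\label{eq-smooth}
NH_\emptyset\le\mathcal H+O(\log N),\qquad ND(Q\|P)\le\sum_jn_j\log(1+2/n_j)<9.
\end{equation}
The second is immediate from the definition of $P$. We prove Proposition~\ref{prop-sketch} in three steps.

\smallskip\noindent\textbf{Model 1.} The labelled string is drawn from $P^N$, and the decoder sees the encoder's coins for free.

\smallskip\noindent\textbf{Model 2.} The labelled string is an arbitrary one with the given profile. The coins are still free.

\smallskip\noindent\textbf{Model 3.} The string is arbitrary, and all the coins that the decoder needs are part of $\xi$.

\subsection{An effective sketch for Model 1}

\subsubsection{The transform}
Identify $\F_2^K$ with $\F_{2^K}$. A \emph{random multiplier} is a uniformly random element of this field, with $0$ replaced by $1$. Choose independent random multipliers $a_{j,p}$ for $0\le j<d$ and $1\le p\le N/K^{j+1}$.

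The \emph{nodes} of depth $j\le d$ are the words $\nu\in\{1,\dots,K\}^j$. There are at most $2N$ nodes in all. A node $\nu$ of depth $j$ carries a vector $V^\nu$ of $N_\nu=N/K^j$ bits, and side information $S^\nu_p$ for each position $p$. At the root, $V^\emptyset=v$ and $S^\emptyset_p=\ell_p$.

To pass from $\nu$ to its children, cut $V^\nu$ into consecutive groups of $K$ bits and multiply the $p$-th group by $a_{j,p}$. The $i$-th bit of the product is $V^{\nu i}_p$. The side information $S^{\nu i}_p$ consists of the side information of the $K$ positions of the group, the multiplier $a_{j,p}$, and the bits $V^{\nu1}_p,\dots,V^{\nu(i-1)}_p$. For fixed multipliers this step is linear and invertible.

The pair $(V^\nu_p,S^\nu_p)$ depends only on the $p$-th interval of $K^j$ input positions and on the multipliers of smaller depth that lie over this interval. So in Model~1 these pairs are i.i.d.\ in $p$. Put
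$$H_\nu=H(V^\nu_p\mid S^\nu_p),\qquad G_\nu=\min(H_\nu,1-H_\nu).$$
By the chain rule,
\begin{equation}\label{eq-chain}
\sum_{i=1}^KH_{\nu i}=KH_\nu.
\end{equation}

\begin{lemma}\label{lem-step}
There is an absolute constant $C_0\ge1$ such that, for every node $\nu$ of depth less than $d$,
$$\sum_{i=1}^KG_{\nu i}^{1/3}\le C_0\sqrt K\,G_\nu^{1/3}.$$
\end{lemma}
(We prove this in Section~\ref{sec-lemmas}.)

Let $\Lambda^\nu_p=\log\big(\prob[V^\nu_p=0\mid S^\nu_p]/\prob[V^\nu_p=1\mid S^\nu_p]\big)$, with probabilities taken in Model~1. We use this same function of the side information in Models~2 and~3. If a group has log-odds $\Lambda_1,\dots,\Lambda_K$, then its $i$-th child has log-odds $\log(\Sigma_0/\Sigma_1)$, where
\begin{equation}\label{eq-odds}
\Sigma_b=\sum_{U}\ \prod_{q=1}^K2^{(-1)^{U_q}\Lambda_q/2}.
\end{equation}
The sum is over those $U\in\F_2^K$ for which $a_{j,p}U$ begins with $V^{\nu1}_p,\dots,V^{\nu(i-1)}_p,b$. Two consequences will be needed.
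\begin{itemize}
\item Changing every $\Lambda_q$ by at most $\eta$ changes the child's log-odds by at most $K\eta$. Zero inputs give a zero output, so $|\Lambda^\nu_p|\le K^j\log(N+1)$ at depth $j$.
\item The odds $2^{\Lambda^\nu_p}$ are ratios of integers with $O(K^j\log N)$ bits, and can be computed exactly in polynomial time.
\end{itemize}

\subsubsection{Plans}
A \emph{plan} is a subtree that contains the root, in which every inner node has all $K$ children and every leaf is marked \emph{plain} or \emph{checked}. The sketch of $v$ consists of $V^\nu$ for each plain leaf and of the BCH syndrome of $V^\nu$ for each checked leaf. It is linear in $v$.

The decoder is recursive. Given the odds at a node $\nu$, it finds $V^\nu$ as follows.
\begin{itemize}
\item At a plain leaf, it reads $V^\nu$ from the sketch.
\item At a checked leaf, it guesses the more likely value of each bit and corrects the guess with the syndrome.
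\item At an inner node, for $i=1,\dots,K$ in turn it computes the odds at $\nu i$ by \eqref{eq-odds} and decodes $V^{\nu i}$. Then it inverts the multiplications.
\end{itemize}

\begin{definition}
A plan is \emph{good} if $N_\nu G_\nu\ge u$ at inner nodes, $N_\nu(1-H_\nu)\le3u$ at plain leaves, and $N_\nu H_\nu\le3u$ at checked leaves.
\end{definition}

\begin{lemma}\label{lem-length}
For a good plan, the description of the plan and the sketch together take at most $\mathcal H+\Gamma\sqrt{ns}$ bits.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem-step}, the sum of $G_\nu^{1/3}$ over all nodes of depth $j$ is at most $C_0^jK^{j/2}$. An inner node has $N_\nu\ge u$, and hence
$$G_\nu^{1/3}\ge(u/N_\nu)^{1/3}\ge(u/N_\nu)^{1/2}=K^{j/2}\sqrt{u/N}.$$
So there are at most $C_0^j\sqrt{N/u}$ inner nodes of depth $j$. The plan therefore has at most $1+KdC_0^d\sqrt{N/u}\le\Gamma\sqrt{N/u}$ nodes, and two bits per node describe it.

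A leaf of either kind contributes at most $N_\nu H_\nu+O(u\log N)$ bits to the sketch. By \eqref{eq-chain}, the sum of $N_\nu H_\nu$ over the leaves equals $NH_\emptyset$. It remains to apply \eqref{eq-smooth}.
\end{IEEEproof}

\begin{lemma}\label{lem-plan}
Given the profile, a randomized polynomial time algorithm finds a good plan with probability at least $1-2^{-u}$.
\end{lemma}
\begin{IEEEproof}
The number $H_\nu$ is the expectation of $h(\prob[V_1^\nu=1\mid S_1^\nu])$, which lies in $[0,1]$. Simulate Model~1 independently $O(N^2u)$ times, evaluate this quantity within $1/(2N)$, and average. By Hoeffding's inequality, with probability at least $1-2^{-u-1}$ all the estimates $\hat H_\nu\in[0,1]$ are within $1/N$ of $H_\nu$. Polynomially many fair bits suffice to run all the simulations with total variation error at most $2^{-u-1}$.

Starting at the root, declare a node checked if $N_\nu\hat H_\nu\le2u$. Otherwise declare it plain if $N_\nu(1-\hat H_\nu)\le2u$, and inner if not. Nodes of depth $d$ are never inner. If the estimates are accurate, this plan is good.
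\end{IEEEproof}

The encoder runs this algorithm privately and includes the plan in $\xi$. If the result violates the length bound of Lemma~\ref{lem-length}, the encoder uses instead the plan whose only node is a checked root.

\subsubsection{The probability of error}
Call a position $p$ of a node $\nu$ \emph{$\theta$-weak} if $(-1)^{V^\nu_p}\Lambda^\nu_p\le\theta$, with the log-odds computed from the true side information. Let $B_\nu(\theta)$ be the event that at least $\tau$ positions of $\nu$ are $\theta$-weak. If $B_\nu(0)$ occurs at no checked leaf, then the decoder is correct, by induction along the order in which it visits the leaves.

Call $\nu$ \emph{light} if $N_\nu H_\nu\le3u$. At a $1$-weak position, $-\log\prob[V^\nu_p\mid S^\nu_p]\ge\log(3/2)>1/2$. By Markov's inequality, a position is $1$-weak with probability at most $2H_\nu$. In Model~1 the positions are independent, and a light node has at most $6u$ such positions on average. Hence, for a light node,
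\begin{equation}\label{eq-model1}
\prob[B_\nu(1)]\le(6u)^\tau/\tau!\le(6eu/\tau)^\tau\le2^{-40u}.
\end{equation}

\subsection{An effective sketch for Model 2}

Now $(\ell,v)$ is fixed. Before the transform, the encoder permutes the $N$ positions uniformly at random, and the decoder permutes the labels in the same way. The permuted labelled string is distributed as in Model~1 conditioned on having empirical distribution $Q$. By Proposition~\ref{prop-types}, \eqref{eq-smooth} and \eqref{eq-model1}, every light node satisfies
\begin{equation}\label{eq-model2}
\prob[B_\nu(1)]\le2^9(N+1)^62^{-40u}\le2^{-2u}.
\end{equation}

\subsection{The model with private sources of randomness}

The permutation and the multipliers are too long to be included in $\xi$. We generate them in stages, so that each long stage can be examined with about $\sqrt N$ bits of memory.

Let $R=K^{j_0}$ be the least power of $K$ that is at least $\sqrt N$. Divide the $N$ places of the permuted string into $M=N/R\le\sqrt N$ consecutive \emph{rows} of length $R$. The stages are:
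\begin{itemize}
\item[(I)] For $i=1,\dots,N$, choose a row with probability proportional to its number of free places, and put the $i$-th input position in its first free place.
\item[(II)] For each row, choose a uniform permutation of its places, and choose the multipliers of depth less than $j_0$ that lie over it (at most $2R$ bits).
\item[(III)] Choose the multipliers of depth at least $j_0$ (at most $2M$ bits).
\end{itemize}
Stage I produces a uniform partition of the positions into rows. So the three stages reproduce Model~2 exactly.

To choose among $m$ options with fair bits, read an integer of at least $\log m+3u$ bits modulo $m$. The total variation error is at most $2^{-3u}$ per choice, and at most $2N2^{-3u}\le2^{-2u}$ altogether. Thus Stage~I reads $N$ blocks of $O(u)$ bits, and Stage~II reads $M$ blocks of $O(R\log N+u)$ bits.

In Model~3 we take the blocks of these two stages from two independent copies of Nisan's generator, with $w=O(M\log N)$ and $\kappa=2u$. Stage~III remains truly random. The description $\xi$ consists of the plan, the two seeds, and the bits of Stage~III. The last two items take $O((K\sqrt N\log N+u)\log N)\le\Gamma\sqrt{ns}$ bits.

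\begin{lemma}\label{lem-prg}
In Model~3, for every fixed $(\ell,v)$ with the given profile and every light node $\nu$, we have $\prob[B_\nu(0)]\le4\cdot2^{-2u}$.
\end{lemma}
(We prove this in Section~\ref{sec-lemmas}.)

\begin{IEEEproof}[Proof of Proposition~\ref{prop-sketch}]
Part (a) follows from Lemma~\ref{lem-length} and the bound on the seeds. For part (b), note that all checked leaves of a good plan are light. So the decoder fails only if the plan is not good or $B_\nu(0)$ occurs at some light node. This has probability at most $2^{-u}+2N\cdot4\cdot2^{-2u}\le2^{1-u}$.
\end{IEEEproof}

\subsection{The protocol for two senders}

\subsubsection{The scheme of the protocol}
An integer $k\in[0,n]$, chosen below, controls how the senders share the rate. Put
$$\gamma=\lceil\sqrt{nu}\,\rceil,\qquad t'=\min\big(\lfloor k/2\rfloor,\lceil\alpha k\rceil+\gamma\big),\qquad t''=\min\big(\lfloor(n-k)/2\rfloor,\lceil\alpha(n-k)\rceil+\gamma\big).$$
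A \emph{fingerprint} of an $n$-bit string consists of a random point of $\F_{2^{2u}}$ and the value at this point of the polynomial whose coefficients are the bits of the string. A fixed different string matches it with probability at most $n2^{-2u}$.

\smallskip\noindent\textbf{Alice's part:}
\begin{itemize}
\item[($1_A$)] Choose a set $I$ of $k$ positions. To do so, scan the positions and take each with probability (number still needed)/(number remaining). Take the random blocks from Nisan's generator with $w=O(\log n)$ and $\kappa=2u$. Send the seed, which has $O(u\log n)$ bits, and $X_I$.
\item[($2_A$)] Apply Proposition~\ref{prop-sketch} to the profile $n_0=k$, $n_1=n-k$, $t_1=t''$, $n_2=0$. Send the description of the resulting map $L_A$, and $L_AX$.
\item[($3_A$)] Send a fingerprint of $X$.
\end{itemize}

\noindent\textbf{Bob's part:}
\begin{itemize}
\item[($1_B$)] Apply Proposition~\ref{prop-sketch} to the profile $n_0=0$, $n_1=k$, $t_1=t'$, $n_2=n-k$, $t_2=\lfloor(n-k)/2\rfloor$. Send the description of the resulting map $L_B$, and $L_BY$.
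\item[($2_B$)] Send a fingerprint of $Y$.
\end{itemize}

\noindent\textbf{Charlie's part:}
\begin{itemize}
\item[($1_C$)] Give label $1$ to the positions in $I$ and label $2$ to the others. For all $0\le i\le k$ and $0\le j\le n-k$, let $\hat Y$ be the string that equals $X_I$ with its first $i$ bits inverted on $I$, and equals $1^j0^{n-k-j}$ outside $I$. Decode $L_BY+L_B\hat Y$ to a vector $v$, and form the candidate $\hat Y+v$. Take as $Y$ the first candidate that matches Bob's fingerprint.
\item[($2_C$)] Give label $0$ to the positions in $I$ and label $1$ to the others. For all $0\le j\le n-k$, let $\hat X$ equal $X$ on $I$, and equal $Y_{\bar I}$ with its first $j$ bits inverted on the complement $\bar I$. Decode $L_AX+L_A\hat X$ to a vector $v$, and form the candidate $\hat X+v$. Take as $X$ the first candidate that matches Alice's fingerprint.
\end{itemize}
All these steps take polynomial time. Bob does not need to know $I$, because a sketch depends only on the profile.

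\subsubsection{Correctness}
Fix $X$ and $Y$ with $\dist(X,Y)\le\alpha n$. Consider the event
\begin{equation}\label{eq-split}
\dist(X_I,Y_I)\le\alpha k+\gamma\quad\text{and}\quad\dist(X_{\bar I},Y_{\bar I})\le\alpha(n-k)+\gamma.
\end{equation}
For a uniform $I$ it fails with probability at most $2e^{-2u}$, by Hoeffding's inequality. A test with two counters decides it during the scan. So for Alice's $I$ it fails with probability at most $2e^{-2u}+n2^{-3u}+2^{-2u}\le2^{-u}$. Fix an $I$ that satisfies \eqref{eq-split}. The remaining coins are independent of $I$.

Invert the bits of a string of length $m$ and weight $w$ one at a time, from the left. The weight moves from $w$ to $m-w$ in unit steps. So it takes the value $\lfloor m/2\rfloor$, and if $w\le m/2$ it takes every integer value between $w$ and $m/2$. It follows that, for some $(i,j)$, the labelled string $Y+\hat Y$ has exactly Bob's profile. Likewise, for some $j$, the labelled string $X+\hat X$ formed with the true $Y$ has exactly Alice's profile. These indices do not depend on $L_A$ or $L_B$.

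By Proposition~\ref{prop-sketch}, each of the two lists of candidates contains the true string except with probability $2^{1-u}$. Each list is independent of the fingerprint used to test it. So a false candidate passes with probability at most $(n+1)^2n2^{-2u}\le2^{-u}$ per list. The total error is at most $7\cdot2^{-u}<2^{-s}$.

\subsubsection{Communication complexity}
For $1\le m\le n$ and $0\le r\le\min(m/2,\alpha m+\gamma+1)$, the continuity bound for $h$ gives $mh(r/m)\le mh(\alpha)+O(\gamma\log n)$. Hence there is a $\Delta=\Gamma\sqrt{ns}$ such that the two messages have lengths at most $a(k)+\Delta$ and $b(k)+\Delta$, where
$$a(k)=k+(n-k)h(\alpha),\qquad b(k)=kh(\alpha)+(n-k).$$
Observe that $a(k)+b(k)=(1+h(\alpha))n$, that $a(0)=b(n)=h(\alpha)n$, and that $0\le a(k+1)-a(k)\le1$.

Let \eqref{eq-region} hold with $\delta\ge2\Delta+2$, and take the largest $k\le n$ with $a(k)+\Delta\le m_A$. If $k=n$, then $b(k)+\Delta\le m_B$ directly. Otherwise $a(k)>m_A-\Delta-1$, and so
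$$b(k)+\Delta<(1+h(\alpha))n+2\Delta+1-m_A\le m_B-1.$$
The spare bit allows the parties to compute $k$ from a rational upper approximation of $h(\alpha)$ within $1/n$. Shorter messages are padded. This proves Theorem~\ref{thm-main}, apart from Lemmas~\ref{lem-step} and~\ref{lem-prg}.

\subsection{Proofs of the probabilistic lemmas}\label{sec-lemmas}

\begin{IEEEproof}[Proof of Lemma~\ref{lem-step}]
Write $H,G,H_i,G_i$ for $H_\nu,G_\nu,H_{\nu i},G_{\nu i}$. Let $U=(V_1,\dots,V_K)$ and $S=(S_1,\dots,S_K)$ be one group and its side information. Let $A$ be its multiplier, which is independent of $(U,S)$, and let $W=AU$. For $0\le r\le K$ put
$$D_r=\sum_{i\le r}(1-H_i)=r-H(W_{\le r}\mid S,A),\qquad E_r=\sum_{i>r}H_i=H(U\mid W_{\le r},S,A).$$
By \eqref{eq-chain}, $\sum_iG_i\le KG$, so we may assume $G>0$. By H\"older's inequality, for every set $J$ of indices,
\begin{equation}\label{eq-holder}
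\sum_{i\in J}G_i^{1/3}\le|J|^{2/3}\Big(\sum_{i\in J}G_i\Big)^{1/3}.
\end{equation}

A set of at most $2^m-1$ nonzero field elements contains $A$ with probability at most $2^{m-K}$. This gives two facts.
\begin{itemize}
\item[(M1)] For $x\ne0$, $\prob[(Ax)_{\le r}=0]\le2^{-r}$.
\item[(M2)] A fixed nonzero linear functional $\phi$ is a linear combination of the first $r$ coordinates of $x\mapsto Ax$ with probability at most $2^{r-K}$.
\end{itemize}
For (M2), note that for each nonzero combination $\psi$ of these coordinates there is exactly one $a$ with $\psi(ax)=\phi(x)$ for all $x$.

\smallskip\emph{Step 1: reduction to a sum of independent variables.}
Let $Z_q=-\log\prob[V_q\mid S_q]$ and $Z=\sum_qZ_q$, so that $\E Z=KH$. Fix $(U,S)$. By (M1), the average over $A$ of $\prob[W_{\le r}\mid S,A]$, evaluated at the actual value of $W_{\le r}$, is at most $2^{-Z}+2^{-r}$. As in the usual proof of the leftover hash lemma, Jensen's inequality gives $H(W_{\le r}\mid S,A)\ge-\E\log(2^{-Z}+2^{-r})$. Therefore
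\begin{equation}\label{eq-DE}
D_r\le\E\log(1+2^{r-Z}),\qquad E_r\le\E\log(1+2^{Z-r}).
\end{equation}

\emph{Step 2: exponential moments.}
Let $b=0$ if $H\le1/2$, and $b=1$ otherwise. For $0\le p\le1/2$ define
$$F_b(p)=\sum_{x\in(p,\,1-p)}x\,\big(\log\tfrac1x-b\big)^2\,2^{|\log(1/x)-b|/4},$$
a sum of two terms. We have $F_0(p)=O(p^{3/4}\log^2(1/p))=O(h(p)^{2/3})$. The function $F_1$ is bounded and is $O((1-2p)^2)$ near $p=1/2$, so $F_1(p)=O(1-h(p))$. Now let $p$ be the smaller of the two conditional probabilities of $V_1$ given $S_1$. Since $\E h(p)=H$, concavity gives $\E F_b(p)=O(G^{2/3})$ in both cases.

Using $2^y\le1+y\ln2+y^22^{|y|}$, we get, for $|\theta|\le1/4$,
$$\E\,2^{\theta(Z_1-b)}\le1+\theta(H-b)\ln2+O(\theta^2G^{2/3})\le2^{\theta(H-b)+O(\theta^2G^{2/3})}.$$
Put $\sigma=\sqrt K\,G^{1/3}$ and $w=\lceil\sigma\rceil+4$. By independence, $\E\,2^{\pm(Z-KH)/w}\le2^{O(\sigma^2/w^2)}=O(1)$. Since $\log(1+x)\le2w\,x^{1/w}$ for $x\ge0$, it follows from \eqref{eq-DE} that
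$$D_r=O\big(w\,2^{-(KH-r)/w}\big),\qquad E_r=O\big(w\,2^{-(r-KH)/w}\big).$$
We have $G_i\le1-H_i$ and $G_i\le H_i$. Using the first for small $i$ and the second for large $i$, we obtain for every integer $j\ge0$
\begin{equation}\label{eq-tail}
\sum_{i:\ |i-KH|\ge jw}G_i=O(w2^{-j}).
\end{equation}

\emph{Step 3: the case $\sigma\ge1$.}
Apply \eqref{eq-holder} to the sets $\{i:jw\le|i-KH|<(j+1)w\}$, each of size at most $2w$. By \eqref{eq-tail},
$$\sum_iG_i^{1/3}\le\sum_{j\ge0}O(w2^{-j/3})=O(w)=O(\sigma),$$
as required.

\smallskip\emph{Step 4: the case $\sigma<1$.}
It suffices to find a set $J$ of $O(\log K)$ indices with $\sum_{i\notin J}G_i=O(G/K)$. Indeed, applying \eqref{eq-holder} to $J$ and to its complement then gives
$$\sum_iG_i^{1/3}=O\big((\log K)^{2/3}K^{1/3}G^{1/3}\big)=O(\sigma).$$
There are three subcases.

(i) \emph{$G\ge K^{-4}$.} Here $w=5$. Use \eqref{eq-tail} with $j=\lceil5\log K\rceil$.

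(ii) \emph{$G=H<K^{-4}$.} Take $r=\lceil4\log K\rceil$ and $J=\{1,\dots,r\}$. By (M1), the kernel of $x\mapsto(Ax)_{\le r}$ contains a vector of weight $1$ or $2$ with probability at most $K^22^{-r}\le K^{-2}$. Such multipliers contribute at most $K^{-2}\cdot KH$ to $E_r$.

For any other multiplier, $W_{\le r}$ suffices to correct one error. Guessing the more likely value of each $V_q$ makes independent errors, each with probability at most $H/2$. So $U$ can be recovered from $(W_{\le r},S)$ except with probability $f=(KH)^2$. By Fano's inequality, the contribution to $E_r$ is at most
$$h(f)+fK=O\big((KH)^{9/5}+K^3H^2\big)=O(H/K).$$

(iii) \emph{$G=1-H<K^{-4}$.} Take $r=K-\lceil2\log K\rceil$ and $J=\{r+1,\dots,K\}$. Let $\beta_q=\E[(-1)^{V_q}\mid S_q]$ and $\rho=\E\beta_q^2$, so that $\rho\le2G$. For fixed $S$ and $A$, let $\mu$ be the distribution of $W_{\le r}$. By Jensen's inequality and Parseval's identity,
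$$r-H(\mu)\le\log\Big(2^r\sum_x\mu(x)^2\Big)=\log\Big(1+\sum_\phi\ \prod_{q\in\operatorname{supp}\phi}\beta_q^2\Big).$$
Here $\phi$ ranges over the nonzero linear combinations of the first $r$ coordinates of $x\mapsto Ax$. Use $\log(1+y)\le2y$, and average over $S$ and $A$ with (M2). This gives
$$D_r\le2\cdot2^{r-K}\big((1+\rho)^K-1\big)=O(K^{-2}\cdot KG).$$
The lemma is proved.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem-prg}]
We replace the two generators by true randomness one at a time.

\smallskip\emph{Stage II.} Fix the outcomes of Stages I and III. We construct a test with $O(M\log N)$ bits of memory that reads the $M$ blocks of Stage~II. It accepts whenever $B_\nu(0)$ occurs, and only when $B_\nu(1)$ occurs.

If the depth of $\nu$ is at most $j_0$, then each position of $\nu$ depends on a single row. The test simply counts the $0$-weak positions.

Otherwise let $\mu$ be the ancestor of $\nu$ of depth $j_0$. Its $p$-th position depends only on the $p$-th row. On reading the $p$-th block, the test stores $V^\mu_p$, and stores $\Lambda^\mu_p$ rounded to a multiple of $1/(2M)$. This takes $O(\log N)$ bits, since $|\Lambda^\mu_p|\le R\log(N+1)$.

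At the end the test knows $V^\mu$. The multipliers of Stage~III are fixed, so it knows the vectors of all descendants of $\mu$ exactly. It applies \eqref{eq-odds} to the rounded log-odds, and obtains each $\Lambda^\nu_p$ with error at most $K^{d-j_0}/(2M)=1/2$. It accepts if at least $\tau$ positions are $\frac12$-weak according to these approximate values. This test has the required property.

By Proposition~\ref{prop-nisan}, the probability of $B_\nu(0)$ in Model~3 exceeds by at most $2^{-2u}$ the probability of $B_\nu(1)$ when Stage~II is fed with true random bits. We then make the choices of Stage~II exactly uniform, which costs at most $M2^{-3u}$.

\smallskip\emph{Stage I.} Now each row is permuted uniformly. So the probability of $B_\nu(1)$, given the outcome of Stage~I, depends only on how many times each of the six pairs (label, bit) occurs in each row. A test that reads the blocks of Stage~I can maintain these $6M$ counters. They also tell it the number of free places in each row. At the end it accepts with the corresponding conditional probability of $B_\nu(1)$.

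This test uses $O(M\log N)$ bits of memory. Hence replacing the generator of Stage~I by true random bits costs at most $2^{-2u}$, and making its choices exactly uniform costs at most $N2^{-3u}$.

We have arrived at Model~2, at a total cost of at most $3\cdot2^{-2u}$. The lemma follows from \eqref{eq-model2}.
\end{IEEEproof}

\section{Conclusion}

\emph{Independent noise.} Take $k=n$ in the protocol. For fixed coins, Bob's sketch and fingerprint are linear in $Y$, so their common kernel is a linear code. A binary symmetric channel with crossover probability $p$ makes more than $pn+\sqrt{ns}$ errors with probability at most $e^{-2s}$. We therefore obtain a randomized polynomial time construction of linear codes with gap $\sqrt{s/n}\cdot2^{O(\log n/\log\log n)}$ to capacity and polynomial time decoding. The error probability, taken over the construction and the channel, is $O(2^{-s})$. For fixed $0<p<1/2$ and $1\ll s\ll n$, no code has gap $o(\sqrt{s/n})$ \cite{aw}. So for this channel the result is optimal up to the factor $n^{o(1)}$.

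\smallskip
\emph{Practical implementation.} The exponent of the running time is an absolute constant, but we have not tried to make it small. The factor $C_0^d$ in the redundancy also limits the interest of the protocol to very large $n$.

\smallskip
\emph{Open problems.} Can the redundancy $O(s+\log n)$, or even $o(\sqrt n)$, be achieved in polynomial time? Our analysis passes through independent noise, so it cannot go below $\sqrt n$. Does Theorem~\ref{thm-semi} fail for non-linear \emph{binary} schemes, as it does over large alphabets?

\end{document}
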